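\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cQ{\mathcal Q}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\bC{\mathbb C}\def\bG{\mathbb G}\def\bL{\mathbb L}\def\bP{\mathbb P}
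\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\oA{\overline{\mathcal A}}
\def\Fil{\mathcal Fil}\def\Core{\mathcal Core}

\begin{document}

\title{Universality for the motives of moduli of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class of a moduli space of stable chains on a curve of genus $g\geq2$ is known to be an expression in the symmetric powers of the curve if consecutive stability parameters differ by at least $2g-2$. We show that without this restriction these classes are universal: on any fixed curve, after an explicit localization, they generate a ring containing the class of every variety defined over $\bQ$. They also determine the classes of all Brill--Noether loci of coprime rank and degree. In particular the Hodge polynomials of moduli spaces of chains detect the gonality of the curve.
\end{abstract}
\maketitle

This article is about the classes, in the Grothendieck ring of varieties, of moduli spaces of $\alpha$-stable chains $\cE_{r-1}\to\dots\to\cE_0$ of vector bundles on a curve $C$. The problem of computing them was taken up by Garc\'ia-Prada, Heinloth and Schmitt \cite{GHS}, with the cohomology of moduli spaces of Higgs bundles as the main application. Their method requires
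\begin{equation}\tag{$\star$}
\alpha_v-\alpha_{v-1}\geq 2g-2\quad\text{for all }v,
\end{equation}
a condition that forces certain $\Ext^2$-groups to vanish.

Under $(\star)$ the problem is well understood. Garc\'ia-Prada and Heinloth \cite{GH} gave a recursion expressing all the classes through $\bL$ and the symmetric powers of $C$, and Hoskins and Pepin Lehalleur \cite{HPL} carried the argument over to Voevodsky motives. The Betti numbers of the Higgs moduli spaces were determined by Schiffmann \cite{Schiffmann} and Mellit \cite{Mellit}, and Mozgovoy and Schiffmann \cite{MS} counted type $A$ quiver bundles in the same range. However, the moduli spaces of chains exist for all $\alpha$ \cite{AG,Schmitt,AGS}, and these works leave open whether a similar description holds in general.

We show that it does not, and that the general problem is as hard as that of computing the class of an arbitrary variety over $\bQ$. Put $R:=\bZ[\bL^{\pm1},(\bL^i-1)^{-1}\mid i\geq1]$. Let $\cA$ be the $R$-algebra generated by the classes of the projective moduli spaces of $\alpha$-stable chains on $C$, for $\alpha_0<\alpha_1<\cdots$. Our main result (Theorem \ref{universal} in \S\ref{Varieties}) says that for every variety $X$ defined over $\bQ$ there is an $m$ with
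$$[\Pic]^m\,[C]^m\,[U]\cdot[X]\in\cA .$$
Here $U$ is the moduli space of stable bundles of rank $2$ and degree $1$ without sections. It follows that the cohomology of the moduli spaces of chains on any one curve generates the Hodge structures of all smooth projective varieties over $\bQ$ (Corollary \ref{Hodge}).

We also show that $[\Pic]^m[C]^m[W]\in\cA$ for some $m$, whenever $W$ is a Brill--Noether locus of stable bundles of coprime rank and degree (Theorem \ref{BN} in \S\ref{BrillNoether}). The expression for this class depends only on numerical invariants. Under $(\star)$ the Hodge polynomials of moduli of chains depend only on the genus. In general they determine the dimensions of all these Brill--Noether loci, and in particular the gonality of $C$ (Corollary \ref{gonality}).

The proof has three steps. First we construct a critical parameter at which the Jordan--H\"older types of a semistable chain are prescribed and occur without multiplicities. For this we draw $\alpha$ as a concave polygon, close to a parabola, and the types as chords of the polygon. An alternating sum over the adjacent chambers gives a signed sum of classes of stacks of filtered chains. By varying the degrees of one auxiliary chain of line bundles we isolate a single term. This term is an integral of a product of functions $\bL^{\dim\Hom(\cE_i,\cE_j)}$ over tuples of stable bundles (Proposition \ref{words}). In the second step we use commutators to raise each of these functions to arbitrary powers. This yields the class of the locus on which all $\dim\Hom(\cE_i,\cE_j)$ are prescribed (Theorem \ref{homs}). Finally we encode incidences of points and lines by such conditions.

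The form of the main theorem, and the idea of proving it by interpolation and a reduction to configurations, come from the work of Belkale and Brosnan \cite{BB} on graph hypersurfaces. The last step uses von Staudt's constructions, as do the universality theorems of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}. That wall-crossing produces iterated commutators is a principle due to Joyce \cite{Joyce}. Lemma \ref{alternating} is an elementary instance of it; for the underlying combinatorics see also \cite{LNO}.

Our chains are long, and most of their differences $\alpha_v-\alpha_{v-1}$ are small. We do not decide whether universality already occurs when all differences are close to $2g-2$.

Sections \ref{Classes} and \ref{Chains} recall what we need on classes of stacks and on chains. Section \ref{Tools} contains two general lemmas. The main construction is in Section \ref{Words}, and the applications follow in Sections \ref{BrillNoether} and \ref{Varieties}.

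\medskip
\noindent{\bf Notations:} We work over $\bC$. The curve $C$ is smooth, projective and connected of genus $g\geq2$, its Jacobian is $\Pic$, and $\kappa:=2g-2$. We abbreviate $\hom:=\dim\Hom$.

\tableofcontents

\section{Recollection on classes of algebraic stacks}\label{Classes}

We compute in $K_0(\St):=K_0(\Var_\bC)\otimes_{\bZ[\bL]}R$. Every stack of finite type with affine stabilizers has a class in this ring (see \cite[\S3]{Bridgeland}), and the ring maps to the dimensional completion used in \cite{GHS}. We use the following standard facts.
\begin{enumerate}
\item A morphism inducing an equivalence on $\bC$-points preserves the class.
\item If $\cY\to\cX$ is the bundle with fiber $F$ associated with a $\GL_n$-torsor, then $[\cY]=[\cX][F]$. If it is a torsor under a vector bundle of rank $n$, then $[\cY]=[\cX]\bL^n$.
\item The classes $[\bP^n]$, and $\bL^a-\bL^b$ for $a\neq b$, are units of $R$.
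\item For $k\geq 2g-1$ we have $[C^{(k)}]=[\Pic][\bP^{k-g}]$.
\end{enumerate}
For a constructible function $f$ on $\cX$ with values in $R$ we write $\int_\cX f:=\sum_{c}c\,[f^{-1}(c)]$.

For coprime $n,d$ let $\cN_n^d$ be the stack of stable bundles of rank $n$ and degree $d$, and $N_n^d$ its coarse moduli space. Then $\cN_n^d\cong N_n^d\times B\bG_m$.

\section{Recollection on chains}\label{Chains}

A {\em chain} $\cE_\bullet$ consists of vector bundles $\cE_0,\dots,\cE_{r-1}$ on $C$ and maps $\phi_x\colon\cE_x\to\cE_{x-1}$. We put $\cE_{-1}=\cE_r=0$. Its {\em type} is the collection of jumps
$$\rho_x:=\rk\cE_{x-1}-\rk\cE_x,\qquad \delta_x:=\deg\cE_{x-1}-\deg\cE_x\qquad(0\leq x\leq r).$$
This is equivalent to giving the ranks and degrees.

We encode a stability parameter by a function $\Phi\colon\{0,\dots,r\}\to\bQ$, with slopes $t_v:=\Phi(v+1)-\Phi(v)$ and $\alpha_v:=-t_v$. Thus $\alpha$ is strictly increasing if and only if $\Phi$ is strictly concave. The {\em weight} of a chain is
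\begin{equation}\label{weight}
w(\cE_\bullet):=\sum_v(\deg\cE_v-t_v\rk\cE_v)=\sum_x\big(x\,\delta_x-\Phi(x)\rho_x\big).
\end{equation}
After adding a constant to $\alpha$ we may assume that the type under consideration has weight $0$. A chain of weight $0$ is {\em semistable} if all its subchains have weight $\leq0$. It is {\em stable} if all non-zero proper subchains have weight $<0$. The semistable chains of weight $0$ form an abelian category that is closed under extensions. The subobjects in this category are the subchains of weight $0$.

\begin{lemma}\label{jumps}
Let $\Phi$ be strictly concave with $|t_v|\leq B$ for all $v$, and let $\cE_\bullet$ be semistable of weight $0$. Then $\delta_x\geq-B|\rho_x|$ for all $x$. If $\rho_x=\delta_x=0$, then $\phi_x$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $0<x<r$. The kernel $\cK$ of $\phi_x$, placed at $x$, is a subchain. The cokernel $\cQ$, placed at $x-1$, is a quotient. So $\deg\cK\leq t_x\rk\cK$ and $\deg\cQ\geq t_{x-1}\rk\cQ$, and
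$$\delta_x=\deg\cQ-\deg\cK\geq t_{x-1}\rho_x+(t_{x-1}-t_x)\rk\cK.$$
Both claims follow because $t_{x-1}>t_x$. For $x=0$ and $x=r$ use the subchain $\cE_0$ and the quotient $\cE_{r-1}$.
\end{proof}

The semistable chains of a fixed type form a stack of finite type with a projective coarse moduli space $M$ \cite{Schmitt,AGS}. If all of them are stable, the stack is a $\bG_m$-gerbe over $M$. If moreover $(\rho_x,\delta_x)=(0,1)$ for some $x$, the gerbe is trivial, since the scalars act with weight $1$ on $\det R\Gamma(\cE_{x-1})\otimes\det R\Gamma(\cE_x)^{-1}$. The class of the stack is then $[M]/(\bL-1)$.

Let $\cA\subset K_0(\St)$ be the $R$-subalgebra generated by the classes $[M]$, for all types and all strictly concave $\Phi$ for which semistability implies stability. Put
$$\oA:=\{z\in K_0(\St)\mid [\Pic]^m[C]^m z\in\cA\text{ for some }m\geq0\}.$$
Chains of line bundles of degrees $j,j-1,\dots,0$ with $\alpha_v-\alpha_{v-1}=2$ show that $[\Pic][C]^j\in\cA$ for all $j\geq0$. Hence $\oA$ is an $R$-algebra containing $[C]$, and $[\Pic]^a[C]^bz\in\oA$ implies $z\in\oA$.

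\section{The basic ingredients: alternating sums and modifications}\label{Tools}

\subsection{An alternating sum over chambers}
Fix $m\geq1$ and $0<\tau<\frac12$. For $\epsilon\in\{\pm1\}^m$ put
$$\theta^\epsilon_i:=\epsilon_i\tau^i\quad(1\leq i\leq m),\qquad\theta^\epsilon_0:=-\sum_{i=1}^m\theta_i^\epsilon,$$
and $\theta^\epsilon(S):=\sum_{i\in S}\theta^\epsilon_i$ for $S\subset\{0,\dots,m\}$. If $S$ is non-empty and proper, then $\theta^\epsilon(S)\neq0$. Its sign is $\epsilon_{\min S}$ if $0\notin S$, and $-\epsilon_{\min S^c}$ if $0\in S$.

For $J\subset\{1,\dots,m\}$ let $\sigma_J$ be the following ordering of $\{0,\dots,m\}$: first the elements of $J$ in decreasing order, then $0$, then the remaining elements in increasing order.

\begin{lemma}\label{alternating}
Let $\cS$ be a collection of subsets of $\{0,\dots,m\}$ that contains the empty set and the whole set and is closed under unions and intersections. Put $s_\epsilon=1$ if $\theta^\epsilon(S)<0$ for all non-empty proper $S\in\cS$, and $s_\epsilon=0$ otherwise. Put $f_J=1$ if all initial segments of $\sigma_J$ lie in $\cS$, and $f_J=0$ otherwise. Then
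$$\sum_\epsilon\epsilon_1\cdots\epsilon_m\,s_\epsilon=\sum_J(-1)^{|J|}f_J.$$
\end{lemma}
\begin{proof}
Write $j\preceq i$ if every member of $\cS$ containing $i$ contains $j$. Then $\cS$ consists of the subsets that are downward closed for $\preceq$. For $i\geq1$ define $a_i,b_i\in\{0,1\}$ by
$$a_i=1\iff\text{no }j<i\text{ has }j\preceq i,\qquad b_i=1\iff\text{no }j<i\text{ has }i\preceq j.$$
So $a_i=1$ if and only if $i=\min S$ for some $S\in\cS$, and $b_i=1$ if and only if $i=\min S^c$ for some $S\in\cS$. The rule for the sign of $\theta^\epsilon(S)$ gives
$$s_\epsilon=\prod_{\epsilon_i=1}(1-a_i)\prod_{\epsilon_i=-1}(1-b_i).$$
The left hand side of the claimed identity is therefore $\prod_i(b_i-a_i)$.

On the other hand, $f_J=1$ means that no element is $\preceq$ an element preceding it in $\sigma_J$. For $j<i$, the element $i$ precedes $j$ if and only if $i\in J$. Hence $f_J=\prod_{i\in J}a_i\prod_{i\notin J}b_i$, and the right hand side is also $\prod_i(b_i-a_i)$.
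\end{proof}

\subsection{Modifications of filtered bundles}

\begin{lemma}\label{modification}
Let $\cE$ be a family of vector bundles on $C$, parameterized by a stack $\cX$ and filtered by subbundles. Let $\cG$ be one of the graded pieces, $n$ its rank, and $n'$, $n''$ the total ranks of the preceding and of the following pieces. Let $\cX^+$ classify filtered maps $\cE\to\cE'$ that are injective of colength $\ell$ on $\cG$ and isomorphisms on all other graded pieces. Define $\cX^-$ in the same way using maps $\cE'\to\cE$. Suppose that $\ell=1$ or $n=1$, and put $H=[C][\bP^{n-1}]$ or $H=[C^{(\ell)}]$ respectively. Then
$$[\cX^+]=[\cX]\,H\,\bL^{\ell n'},\qquad[\cX^-]=[\cX]\,H\,\bL^{\ell n''}.$$
\end{lemma}
\begin{proof}
The modifications $\cG\subset\cG'$ form a projective bundle over $\cX\times C$ if $\ell=1$, and they are parameterized by $\cX\times C^{(\ell)}$ if $n=1$. Let $0\to\cE^<\to\cE^{\leq}\to\cG\to0$ be the relevant steps of the filtration. The bundle $\cE'$ is the push-out of $\cE$ along $\cE^\leq\to\cE'^{\leq}$. So to give $\cE'$ is to give an extension of $\cG'$ by $\cE^<$, together with an isomorphism between its restriction to $\cG$ and the extension $\cE^\leq$. These data form a torsor under $\Ext^1(\cG'/\cG,\cE^<)$, which is a vector bundle of rank $\ell n'$. The second formula is the dual statement.
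\end{proof}

\section{Moduli stacks of chains attached to words}\label{Words}

A {\em word} is a non-empty finite ordered set $I$, together with a decomposition $I=A\sqcup D$ and coprime pairs $(n_i,d_i)_{i\in I}$ with $n_i>0$. We require that the slopes $\mu_i:=d_i/n_i$ satisfy
$$0<\mu_i<\kappa,\qquad\text{and}\qquad\mu_j\geq\mu_i\ \text{ for }j<i.$$
To a word we attach the class
$$Z(I):=\int_{(\cG_i)\in\prod_i\cN_{n_i}^{d_i}}\ \prod_{j\in D,\ i\in A,\ j<i}\bL^{\hom(\cG_i,\cG_j)}.$$
This section is devoted to the following result.

\begin{proposition}\label{words}
For every word, $[\Pic]^3[C]^{|I|}Z(I)$ is an $R$-linear combination of classes of projective moduli spaces of stable chains with strictly increasing parameters. The coefficients, types and parameters depend only on $g$ and the word. In particular $Z(I)\in\oA$.
\end{proposition}

\subsection{The types and the critical parameter}
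Fix a word and an integer $k\geq2g-1$. We will use {\em marked points} $O,O',H_0,H_0'$ and $P_i,H_i$ $(i\in I)$ in the plane, with $O=(0,0)$. We write $x(P),y(P)$ for the coordinates of a point $P$.

We define types $\gamma_i$, for $i\in I\cup\{0\}$, by placing the following jumps $(\rho,\delta)$ at the abscissas of the marked points. Here $d_j':=d_j-\kappa n_j$.
$$\begin{array}{lllll}
i\in A:& O\colon(-n_i,-d_i-1),& H_i\colon(0,1),& P_i\colon(n_i,d_i);\\[2pt]
j\in D:& P_j\colon(-n_j,-d_j'),& H_j\colon(0,1),& O'\colon(n_j,d_j'-1);\\[2pt]
i=0:& O\colon(-1,-k),& H_0\colon(0,k),& H_0'\colon(0,k),& O'\colon(1,-k).
\end{array}$$
So a chain of type $\gamma_i$ with $i\in A$ lives between $O$ and $P_i$, and a chain of type $\gamma_j$ with $j\in D$ lives between $P_j$ and $O'$. A chain of type $\gamma_0$ consists of line bundles, of degrees $k$, $0$ and $-k$ from left to right. We put $\gamma_S:=\sum_{i\in S}\gamma_i$ and $\gamma:=\gamma_{I\cup\{0\}}$.

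In accordance with \eqref{weight}, the weight of a collection of jumps at the marked points is $\sum_P(x(P)\delta_P-y(P)\rho_P)$. Call $H_0$ and the $H_i$ with $i\in A$ the {\em left} points, and $H_0'$ and the $H_j$ with $j\in D$ the {\em right} points. A position of the marked points is {\em admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] The abscissas are distinct. From left to right one meets $O$, the left points, the $P_i$ in the order of the word, the right points, and $O'$. The marked points are the vertices of a strictly concave polygon.
\item[(b)] The chord from $O$ to a left point has slope $>\kappa+k+2$. The chord from a right point to $O'$ has slope $<-(\kappa+k+2)$.
\item[(c)] For $i\in A$ we have $(2n_i+2)\,x(H_i)<x(P_i)$. For $j\in D$ we have $(2n_j+2)(x(O')-x(H_j))<x(O')-x(P_j)$.
\item[(d)] All $\gamma_i$ have weight $0$.
\end{enumerate}

\begin{lemma}\label{position}
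Admissible positions exist.
\end{lemma}
\begin{proof}
The numbers $\xi_i:=1-\mu_i/\kappa$ lie in $(0,1)$ and are non-decreasing in $i$. Choose a compact interval $\Xi\subset(0,1)$ containing them in its interior. Choose a continuous, strictly concave, positive function $\psi$ on $[0,1]$ that equals $\kappa x(1-x)$ on $\Xi$. This is possible because the tangents to this parabola at the ends of $\Xi$ are positive on $[0,1]$. Let $c>\kappa+k+2$ be so large that $cx(1-x)>\psi(x)+1$ on $\Xi$. For $0<\eta<1$ put
$$f(x):=\min\{\psi(x)+\eta,\ cx(1-x)\}.$$
This function is strictly concave. It equals $\kappa x(1-x)+\eta$ on $\Xi$, and it equals $cx(1-x)$ on neighborhoods of $0$ and $1$ that do not depend on $\eta$.

We place all marked points on the graph of $f$, with $O'=(1,0)$. Writing $x_i:=x(P_i)$, condition (d) reads
\begin{align*}
x(H_i)&=n_i\big(f(x_i)-\mu_ix_i\big)&&(i\in A),\\
1-x(H_j)&=n_j\big(f(x_j)-(\kappa-\mu_j)(1-x_j)\big)&&(j\in D),\\
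1-x(H_0')&=x(H_0).
\end{align*}
For $x_i=\xi_i$ the right hand sides in the first two lines equal $n_i\eta$ and $n_j\eta$. So if $\eta$ and $x(H_0)$ are small, the left points are close to $O$, the right points are close to $O'$, and (b) and (c) hold. Now move the $x_i$ slightly, so that they become strictly increasing and all abscissas become distinct. This is possible because the right hand sides are strictly concave functions of the $x_i$. Then (a) holds as well.
\end{proof}

Next we make the position generic. Condition (d) defines a rational linear subspace $\Sigma$ of the space of positions, and the admissible positions form a non-empty open cone in $\Sigma$. Choose $B$ so large that the open subcone on which all edges of the polygon have slope in $(-B,B)$ is non-empty. Put $N:=1+\sum n_i$. Let $\Gamma$ be the finite set of collections of integer jumps at the marked points that have sum $(0,0)$ and satisfy
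$$|\rho_P|\leq N,\qquad-BN\leq\delta_P\leq\delta_P(\gamma)+BN.$$

The weight of an element of $\Gamma$ is a linear form on the space of positions, and this form determines the element. So the weight vanishes on $\Sigma$ only if the element is a $\bQ$-linear combination of the $\gamma_i$. Choose a rational point of the subcone at which all other elements of $\Gamma$ have non-zero weight. Rescale it so that all coordinates are integers, and put $r:=x(O')$.

Finally choose a strictly concave function $\Phi\colon\{0,\dots,r\}\to\bQ$ with $|t_v|<B$ whose graph contains the marked points. These are non-empty open conditions on the values at the unmarked abscissas. So we may also require
\begin{equation}\label{generic}
\sum_{x\text{ unmarked}}\Phi(x)\rho_x\notin\bZ\quad\text{for all non-zero integer vectors $(\rho_x)$ with }|\rho_x|\leq N.
\end{equation}
Semistability refers to this $\Phi$ unless we say otherwise.

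\subsection{The semistable chains}

\begin{lemma}\label{subchains}
Let $\cE_\bullet$ be semistable of type $\gamma$. Every subchain of weight $0$ has type $\gamma_S$ for some $S\subset I\cup\{0\}$. The subchain is determined by $S$, and sums and intersections of such subchains correspond to unions and intersections of subsets.
\end{lemma}
\begin{proof}
Let $\cE'_\bullet$ be a subchain of weight $0$. It is semistable, and so is $\cE_\bullet/\cE'_\bullet$. All ranks are at most $N$. By \eqref{generic} the rank jumps of $\cE'_\bullet$ vanish at the unmarked abscissas.

Apply Lemma \ref{jumps} to both chains. At an unmarked abscissa their degree jumps are non-negative and have sum $0$, so they vanish. At the marked points the lemma shows that the type of $\cE'_\bullet$ lies in $\Gamma$. Hence this type is $\sum c_i\gamma_i$ with $c_i\in\bQ$.

For $i\in I$ the two chains have jumps $(0,c_i)$ and $(0,1-c_i)$ at $H_i$. So $c_i\in\{0,1\}$, again by Lemma \ref{jumps}. In the same way the jumps at $H_0$ give $0\leq c_0\leq1$, and the rank jump at $O$ shows that $c_0\in\bZ$. This proves the first claim.

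If one subchain of weight $0$ contains another, the same holds for the subsets, because the quotient has non-negative degree jumps at all $H_i$. Now take two such subchains, with subsets $S_1,S_2$. Their intersection and their sum have weight $0$, with subsets $S_\cap\subset S_1\cap S_2$ and $S_+\supset S_1\cup S_2$. Since $\gamma_{S_\cap}+\gamma_{S_+}=\gamma_{S_1}+\gamma_{S_2}$, both inclusions are equalities. If $S_1=S_2$, the intersection has the same type as the two subchains, so they coincide.
\end{proof}

\begin{lemma}\label{blocks}
\begin{enumerate}
\item Let $i\in I$. A chain of type $\gamma_i$ is semistable if and only if the maps between its non-zero bundles are injective and the bundle adjacent to $P_i$ is stable.
\item A chain of type $\gamma_0$ is semistable if and only if $\phi_1,\dots,\phi_{r-1}$ are injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Dualizing the chain and replacing $\Phi(u)$ by $\Phi(r-u)-\Phi(r)$ exchanges the roles of $A$ and $D$, with $\mu_i$ replaced by $\kappa-\mu_i$. So we may assume $i\in A$. Write $n=n_i$, $\mu=\mu_i$, $x=x(P_i)$, $p=x(H_i)$ and $h(u):=\Phi(u)-\mu u$. The function $h$ is concave, and (b), (c), (d) give
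$$h(0)=0,\qquad h(p)>2p,\qquad h(x)=p/n,\qquad x>(2n+2)p.$$

Suppose that the chain is semistable. By Lemma \ref{jumps} all maps between non-zero bundles other than $\phi_p\colon\cG\to\cG'$ are isomorphisms. The kernel $\cK$ and the cokernel $\cQ$ of $\phi_p$ have the same rank $s$. Placing $\cK$ at $p,\dots,x-1$ gives a subchain, and placing $\cQ$ at $0,\dots,p-1$ gives a quotient. Thus
$$\deg\cK\leq\frac{\Phi(x)-\Phi(p)}{x-p}\,s\leq\mu s,\qquad\deg\cQ\geq\frac{\Phi(p)}{p}\,s\geq(\mu+2)s.$$
Since $\deg\cQ-\deg\cK=1$, we get $s=0$. If $\cG$ were not stable, it would have a subbundle $\cF$ with $\deg\cF-\mu\rk\cF\geq1/n$, by coprimality. Placing $\cF$ at $0,\dots,x-1$ would give a subchain of weight at least $x/n-p>0$.

Conversely, suppose that the maps are injective and that $\cG$ is stable. Let $\cF_\bullet$ be a subchain. The ranks $r_v=\rk\cF_v$ are non-increasing in $v$. For $1\leq a\leq n$ let $u_a$ be the number of $v$ with $r_v\geq a$, so that $\sum_vt_vr_v=\sum_a\Phi(u_a)$. For $v\geq p$ we have $\deg\cF_v\leq\mu r_v$, and even $\deg\cF_v\leq\mu r_v-1/n$ if $0<r_v<n$. For $v<p$ and $\cF_v\neq0$ these bounds increase by $1$. Therefore
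$$w(\cF_\bullet)\leq\min(p,u_1)-\sum_{a=1}^nh(u_a)-\frac{u_1-u_n}{n}.$$
All $h(u_a)$ are non-negative. We check that the right hand side is $\leq0$, using the concavity of $h$.
\begin{itemize}
\item If $u_1\leq p$, then $h(u_1)\geq2u_1$.
\item If $p<u_1\leq x/2$, then $h(u_1)\geq h(p)/2>p$.
\item If $u_n\geq p$, then $h(u_a)\geq p/n$ for all $a$.
\item If $u_1>x/2$ and $u_n<p$, then $(u_1-u_n)/n>p$.
\end{itemize}

(2) Put $\Psi(u):=\sum_{v<u}\deg\cE_v$. The subchain formed by $\cE_0,\dots,\cE_{u-1}$ has weight $\Psi(u)-\Phi(u)$. The function $\Phi-\Psi$ vanishes at $0$ and $r$, it is positive at $x(H_0)$ and $x(H_0')$ by (b), and it is concave between consecutive ones of these four points. So this subchain has negative weight for $0<u<r$. If all maps are non-zero, there are no other non-zero proper saturated subchains. If $\phi_u=0$, the subchain is also a quotient, and the chain is unstable.
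\end{proof}

\subsection{Wall-crossing}
For an ordering $\sigma$ of $I\cup\{0\}$ let $\Fil_\sigma$ be the stack of chains of type $\gamma$ with a filtration whose graded pieces are semistable of types $\gamma_i$, in the order $\sigma$. The first piece is a subchain and the last one is a quotient.

Put $m:=|I|$. Number the elements of $I$ by $1,\dots,m$ in such a way that, along the word, the numbers decrease on $A$ and increase on $D$. We use this numbering only to define $\theta^\epsilon$ and $\sigma_J$ as in Section \ref{Tools}; the symbol $<$ on $I$ still refers to the word. In particular $\sigma_A$ lists first $A$ in the order of the word, then $0$, then $D$ in the order of the word.

The rank vectors of the $\gamma_i$ are linearly independent. So for small rational $\tau$ we can find strictly concave functions $\Phi^\epsilon$, close to $\Phi$, for which $\gamma_i$ has weight $\theta^\epsilon_i$. The type $\gamma$ still has weight $0$. Let $\cM^\epsilon$ be the stack of $\Phi^\epsilon$-semistable chains of type $\gamma$.

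\begin{lemma}\label{wallcrossing}
For small $\tau$ all chains in $\cM^\epsilon$ are stable, and
$$\sum_\epsilon\epsilon_1\cdots\epsilon_m[\cM^\epsilon]=\sum_{J\subset I}(-1)^{|J|}[\Fil_{\sigma_J}].$$
\end{lemma}
\begin{proof}
The $\Phi$-weights of subchains lie in a discrete subgroup of $\bQ$, and their ranks are bounded. So for small $\tau$ a non-zero weight keeps its sign when we pass to $\Phi^\epsilon$. In particular $\cM^\epsilon$ is contained in the stack of $\Phi$-semistable chains.

For a $\Phi$-semistable chain let $\cS$ be the collection of subsets given by Lemma \ref{subchains}. The chain lies in $\cM^\epsilon$ if and only if $s_\epsilon=1$, and it is then stable. It admits a filtration as in $\Fil_{\sigma_J}$ if and only if $f_J=1$, and the filtration is then unique. Now integrate the identity of Lemma \ref{alternating} over the stack of $\Phi$-semistable chains.
\end{proof}

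\subsection{The classes of the stacks of filtered chains}
By Lemma \ref{blocks}, in a chain from $\Fil_\sigma$ the maps at unmarked abscissas are isomorphisms on all graded pieces. We use them to identify their sources and targets. The {\em core} of the chain is the part formed by the $m$ maps at the points $P_i$.

Thus a core is a filtered chain of $m+1$ bundles. Each of its graded pieces is a single bundle, repeated along an interval. For $i\in A$ this is a stable bundle $\cG_i\in\cN_{n_i}^{d_i}$, placed to the left of $P_i$. For $j\in D$ it is a stable bundle $\cF_j\in\cN_{n_j}^{d_j'}$, placed to the right of $P_j$. For $0$ it is a line bundle $\cL$ of degree $0$, placed everywhere. The stack $\Core_\sigma$ of these filtered chains depends neither on $k$ nor on the position of the marked points.

By Lemma \ref{blocks} the whole filtered chain is recovered from its core by one modification as in Lemma \ref{modification} for each left and each right point. At the left points only the pieces in $A\cup\{0\}$ are present, and at the right points only those in $D\cup\{0\}$. Hence
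\begin{equation}\label{factor}
[\Fil_{\sigma_J}]=[\Core_{\sigma_J}]\,[C^{(k)}]^2\,[C]^m\,\bL^{c(J)+k\,e(J)}\prod_{i\in I}[\bP^{n_i-1}],
\end{equation}
where $c(J)$ is an integer independent of $k$ and
$$e(J)=\sum_{i\in A\cap J}n_i+\sum_{j\in D\setminus J}n_j.$$

\begin{lemma}\label{core}
We have $[\Core_{\sigma_A}]=u\,[\Pic]\,Z(I)$ for a unit $u\in R$.
\end{lemma}
\begin{proof}
We describe a core from right to left. The rightmost bundle $\cW$ is filtered, with pieces $\cL$ and $(\cF_j)_{j\in D}$. Let $\cW_j\subset\cW$ be the step whose last piece is $\cF_j$.

Consider the map at $P_i$ for $i\in A$. By the choice of $\sigma_A$, the new piece $\cG_i$ is the first step of the filtration of the target. The source maps isomorphically onto the quotient of the target by $\cG_i$. So the target is canonically the direct sum of $\cG_i$ and the source, and the only new datum is $\cG_i$.

Consider the map at $P_j$ for $j\in D$. The piece $\cF_j$ is the last piece of the source, and the map identifies the penultimate step of the source with the target. So the only datum is the kernel, which is an arbitrary complement to the penultimate step. By induction the source is
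$$\bigoplus_{i\in A,\ i>j}\cG_i\ \oplus\ \cW_j.$$
A complement is therefore given by a splitting of $\cW_j\to\cF_j$ and by arbitrary maps $\cF_j\to\cG_i$ for $i\in A$, $i>j$.

The splittings identify $\cW$ with $\cL\oplus\bigoplus_j\cF_j$. Hence $\Core_{\sigma_A}$ classifies the bundles $\cL,\cG_i,\cF_j$ together with maps $\cF_j\to\cG_i$ for all $j<i$. Put $\cG_j:=\cF_j\otimes\Omega_C\in\cN_{n_j}^{d_j}$. Serre duality gives
$$\hom(\cF_j,\cG_i)=\chi(\cF_j,\cG_i)+\hom(\cG_i,\cG_j),$$
and the Euler characteristic is constant. The line bundle $\cL$ contributes $[\Pic]/(\bL-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{words}]
Let $V$ be the $R$-span of the classes of moduli spaces in the statement. By Lemma \ref{wallcrossing} and Section \ref{Chains} we have $[\cM^\epsilon]\in V$. Insert \eqref{factor} and $[C^{(k)}]=[\Pic][\bP^{k-g}]$ into Lemma \ref{wallcrossing} and divide by units. This shows that
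$$z_k:=[\Pic]^2[C]^m\sum_{J\subset I}(-1)^{|J|}\,\bL^{c(J)+k\,e(J)}\,[\Core_{\sigma_J}]\in V\qquad\text{for all }k\geq2g-1.$$
We have $e(J)<e(A)$ for all $J\neq A$. Let $\mathsf s$ be the shift $k\mapsto k+1$, and apply the operator $\prod_{0\leq e<e(A)}(\mathsf s-\bL^e)$ to the sequence $z_k$. It kills the terms with $J\neq A$ and multiplies the remaining term by a unit. So $[\Pic]^2[C]^m[\Core_{\sigma_A}]\in V$, and Lemma \ref{core} gives the claim. All choices we made depend only on $g$ and the word.
\end{proof}

\section{Application to Brill--Noether loci}\label{BrillNoether}

Let $(n_1,d_1),\dots,(n_s,d_s)$ be coprime pairs with $\kappa>d_1/n_1\geq\dots\geq d_s/n_s>0$. For a collection $h=(h_{ij})_{j<i}$ of integers consider the locally closed substack
$$\cY_h:=\Big\{(\cG_1,\dots,\cG_s)\in\prod_i\cN_{n_i}^{d_i}\ \Big|\ \hom(\cG_i,\cG_j)=h_{ij}\text{ for all }j<i\Big\}.$$

\begin{theorem}\label{homs}
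For all $h$ we have $[\cY_h]\in\oA$.
\end{theorem}
\begin{proof}
Attach to each index $i$ a label $(a_i,b_i)$ that is $(1,0)$, $(0,1)$, or a pair of positive integers. Put
$$Z\big((a_1,b_1),\dots,(a_s,b_s)\big):=\int_{\prod\cN_{n_i}^{d_i}}\ \prod_{j<i}\bL^{a_ib_j\hom(\cG_i,\cG_j)}.$$
We first show that these classes lie in $\oA$, for all sequences of pairs $(n_i,d_i)$, by induction on $\sum_i(a_i+b_i-1)$. If this sum is $0$, the claim is Proposition \ref{words}, where $A$ is the set of indices labeled $(1,0)$.

Consider two adjacent indices with the same rank and degree, labeled $(a,b)$ and $(a',b')$. Exchanging them changes only the factor of the integrand that involves both of them. Two stable bundles of the same slope have $\hom=1$ if they are isomorphic and $\hom=0$ otherwise. The locus of isomorphic pairs in $\cN_n^d\times\cN_n^d$ is $\cN_n^d\times B\bG_m$. Therefore
\begin{multline*}
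Z\big(\dots,(a,b),(a',b'),\dots\big)-Z\big(\dots,(a',b'),(a,b),\dots\big)\\
=\frac{\bL^{a'b}-\bL^{ab'}}{\bL-1}\,Z\big(\dots,(a+a',b+b'),\dots\big).
\end{multline*}
The coefficient is a unit if $a'b\neq ab'$. Every pair of positive integers is a sum of two labels with this property: split off $(1,0)$ if the first entry is $\geq2$, and $(0,1)$ otherwise. This completes the induction.

If $E$ is an effective divisor of degree $\kappa$, then $\Hom(\cG_i,\cG_j(-E))=0$ by stability. So $\hom(\cG_i,\cG_j)\leq\kappa n_in_j$. Let $q$ be an integer larger than all these bounds. For $t\geq1$ the labels $a_i=tq^i$, $b_j=q^{sj}$ give
$$\sum_h\bL^{t\,e(h)}[\cY_h]\in\oA,\qquad e(h):=\sum_{j<i}h_{ij}q^{i+sj},$$
where the sum runs over all $h$ with $0\leq h_{ij}<q$. The integers $e(h)$ are pairwise distinct. So the Vandermonde determinant of the $\bL^{e(h)}$ is a unit of $R$, and we can solve for $[\cY_h]$.
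\end{proof}

For coprime $n,d$ let $W^l_{n,d}\subset N_n^d$ be the Brill--Noether locus of stable bundles with at least $l$ independent sections. It is of interest for $0<d/n<2g-2$.

\begin{theorem}\label{BN}
For all coprime $n,d$ with $0<d/n<2g-2$ and all $l$ we have $[W_{n,d}^l]\in\oA$.
\end{theorem}
\begin{proof}
Suppose first that $d/n<\kappa-1$. Apply Theorem \ref{homs} to the pairs $(n,d+n)$ and $(1,1)$. The substitution $(\cG,\cL)\mapsto(\cG\otimes\cL^{-1},\cL)$ gives
$$\sum_{h\geq l}[\cY_h]=\frac{[\Pic][W^l_{n,d}]}{(\bL-1)^2}.$$
The case $d/n>1$ follows by Serre duality. This leaves only $g=2$ and $n=d=1$, where the loci are $\Pic$, $C$ and the empty set.
\end{proof}

\begin{corollary}\label{gonality}
Let $C$ and $C'$ be curves of genus $g$. Suppose that the moduli spaces of chains on $C$ that generate $\cA$ have the same $E$-polynomials as their counterparts on $C'$. Then the same holds for all Brill--Noether loci in Theorem \ref{BN}. In particular corresponding loci are simultaneously empty or of equal dimension, and $C$ and $C'$ have the same gonality.
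\end{corollary}
\begin{proof}
The proofs above express $[\Pic]^m[C]^m[W_{n,d}^l]$ through classes of moduli spaces of chains by a formula that depends only on $g,n,d,l$. The $E$-polynomial extends to a homomorphism $K_0(\St)\to\bQ(u,v)$, and $E(\Pic)E(C)$ is non-zero and depends only on $g$. Finally, the $E$-polynomial of a non-empty variety has degree twice its dimension.
\end{proof}

So for every $g\geq3$ there are a type and a parameter for which the $E$-polynomial of the moduli space of stable chains depends on the curve.

\section{Application: classes of arbitrary varieties}\label{Varieties}

Let $U\subset N_2^1$ be the open set of bundles without sections. It is non-empty: a stable bundle of rank $2$ and degree $1$ with a section is an extension of a line bundle of degree $1$ by $\cO_C$, and these depend on only $2g-1<4g-3$ parameters.

\subsection{Points and lines as stable bundles}
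Let $\cB\subset\cN_1^1\times\cN_2^3$ be the stack of pairs $(\cL,\cT)$ with $\Hom(\cL,\cT)=0$. Its class is $[\Pic][U]/(\bL-1)^2$. The spaces $V:=\Ext^1(\cT,\cL)$ form a vector bundle of rank $2g-1\geq3$ on $\cB$. A subspace $W\subset V$ of dimension $a$ defines a tautological extension
$$0\to\cL\to\cG_W\to W\otimes\cT\to0$$
of rank $2a+1$ and degree $3a+1$.

\begin{lemma}\label{subspaces}
Let $(\cL,\cT)\in\cB$ and $a\in\{1,2\}$.
\begin{enumerate}
\item We have $\Hom(\cG_W,\cG_{W'})\neq0$ if and only if $W\subset W'$.
\item The map $W\mapsto\cG_W$ is a bijection from the subspaces of dimension $a$ to the isomorphism classes of stable bundles $\cG$ of rank $2a+1$ and degree $3a+1$ with $\hom(\cL,\cG)\geq1$ and $\hom(\cG,\cT)\geq a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\Hom(\cL,\cT)=\Hom(\cT,\cL)=0$, a map $\cG_W\to\cG_{W'}$ is the same as a scalar $c$ acting on $\cL$ and a linear map $f\colon W\to W'$ that are compatible with the extension classes. Compatibility means that $f(w)=cw$ in $V$ for all $w\in W$. A non-zero solution exists if and only if $W\subset W'$.

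(2) Put $\mu:=\frac{3a+1}{2a+1}$. The only fraction in the interval $(\mu,\frac32]$ with denominator at most $2a$ is $\frac32$.

Suppose that $\cG_W$ is not stable. By coprimality it has a semistable subbundle $\cF$ of slope $>\mu$ and rank $\leq2a$. The map $\cF\to W\otimes\cT$ is non-zero, so $\cF$ has slope $\frac32$. The kernel of this map is zero or of slope $\frac32$, and it is contained in $\cL$, so it is zero. Thus $\cF$ maps isomorphically onto $W'\otimes\cT$ for a non-zero subspace $W'\subset W$. But the extension does not split over $W'\otimes\cT$. Hence $\cG_W$ is stable. It clearly satisfies the two inequalities, and it determines $W$ by (1).

Conversely let $\cG$ be as in the statement. Choose $a$ independent maps to $\cT$. The resulting map $\cG\to\cT^{\oplus a}$ has an image of rank $\leq2a$, whose slope lies in $(\mu,\frac32]$ and thus equals $\frac32$. So the image is $W'\otimes\cT$ for a subspace $W'\subset\bC^a$, and by independence the map is surjective. Its kernel is a line bundle of degree $1$ that receives a non-zero map from $\cL$, so it is isomorphic to $\cL$. The extension class $\bC^a\to V$ is injective, since otherwise $\cT$ would be a direct summand of $\cG$. So $\cG\cong\cG_W$, where $W$ is the image of this map.
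\end{proof}

An {\em incidence problem} consists of finitely many symbols for points and lines, and finitely many conditions of the form $p\in\ell$, $p\notin\ell$ or $p\neq p'$. Its solutions in $\bP^{2g-2}$ form a variety $Q$.

\begin{proposition}\label{incidence}
For every incidence problem we have $[U][Q]\in\oA$.
\end{proposition}
\begin{proof}
Consider the following sequence of ranks and degrees: $(2,3)$, then $(5,7)$ once for every line, then $(3,4)$ once for every point, and finally $(1,1)$. The slopes $\frac32>\frac75>\frac43>1$ lie in $(0,\kappa)$.

Let $\cY$ be the stack of tuples of stable bundles $(\cT,(\cG_\ell),(\cG_p),\cL)$ of these ranks and degrees that satisfy the following conditions. We have $\Hom(\cL,\cT)=0$, and the inequalities of Lemma \ref{subspaces}\,(2) hold for all $\cG_\ell$ and $\cG_p$. Each condition $p\in\ell$, $p\notin\ell$, $p\neq p'$ of the problem is imposed in the form $\Hom(\cG_p,\cG_\ell)\neq0$, $\Hom(\cG_p,\cG_\ell)=0$, $\Hom(\cG_p,\cG_{p'})=0$ respectively. This is a finite disjoint union of stacks $\cY_h$, so $[\cY]\in\oA$ by Theorem \ref{homs}.

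Let $\cQ\to\cB$ be the bundle of solutions of the problem in the projective spaces $\bP(V)$, and let $b$ be the number of symbols. Forming tautological extensions and twisting each of them by a line gives a morphism $\cQ\times B\bG_m^b\to\cY$. The automorphisms of $(\cL,\cT)$ act on $V$ by scalars, so by Lemma \ref{subspaces} this morphism is an equivalence on $\bC$-points. Hence
$$[\cY]=\frac{[\Pic][U][Q]}{(\bL-1)^{b+2}},$$
and the claim follows.
\end{proof}

\subsection{Universality}

\begin{theorem}\label{universal}
Let $C$ be any curve of genus $g\geq2$, and let $X$ be a complex variety defined over $\bQ$. Then for some $m\geq0$ the class $[\Pic]^m[C]^m[U][X]$ lies in the $R$-algebra $\cA$ generated by the classes of projective moduli spaces of stable chains on $C$.
\end{theorem}
\begin{proof}
By additivity we may assume that $X$ is affine. After introducing more variables, $X$ is defined by equations of the forms $z=1$, $z+z'=z''$ and $zz'=z''$. We translate these into an incidence problem, following von Staudt.

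Start with points $o,e_1,e_2$ and lines $\ell_1,\ell_2$ such that $o,e_i\in\ell_i$, $o\neq e_1$ and $e_2\notin\ell_1$. Add points $u_i\in\ell_i$ different from $o$ and $e_i$. Such a frame is the same as an injective linear map $\bC^3\to\bC^{2g-1}$ up to scalars. The variety $F$ of frames therefore has class
$$[F]=\frac{1}{\bL-1}\prod_{i=0}^2(\bL^{2g-1}-\bL^i),$$
which is a unit of $R$. A frame defines affine coordinates on the plane it spans, with origin $o$, axes $\ell_i$, $u_1=(1,0)$, $u_2=(0,1)$, and $e_1,e_2$ at infinity.

For every variable $z$ add a point on $\ell_1$ different from $e_1$, and write it as $(z,0)$. We may adjoin the line through two points that are always distinct, or the intersection of two lines of the plane that are always distinct. This adds one symbol and two incidence conditions and does not change the set of solutions. In particular, using the line at infinity, we may adjoin the parallel to an affine line through an affine point.

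The parallel through $(z,0)$ to the line $u_1u_2$ meets $\ell_2$ in $(0,z)$. Parallels to the axes through $(z,0)$ and $u_2$ meet in $(z,1)$. Let $\ell$ be the line through $u_2$ and $(z',0)$; it is never parallel to $\ell_1$. The parallel to $\ell$ through $(z,1)$ meets $\ell_1$ in $(z+z',0)$, and the parallel to $\ell$ through $(0,z)$ meets $\ell_1$ in $(zz',0)$. So the equations $z+z'=z''$ and $zz'=z''$ say that $(z'',0)$ lies on one of these two lines. The equation $z=1$ says that $(z,0)$ lies on the line $u_1u_2$.

For the resulting problem the construction defines a bijective morphism $F\times X\to Q$. Thus $[Q]=[F][X]$, and Proposition \ref{incidence} gives $[U][X]\in\oA$.
\end{proof}

For a variety $Y$ let $\chi(Y):=\sum_i(-1)^i[\mathrm{gr}^WH^i_c(Y,\bQ)]$ be its class in the Grothendieck ring $K_0(\mathrm{HS})$ of polarizable rational Hodge structures. By a {\em tensor subcategory} of Hodge structures we mean a full subcategory closed under sums, summands, tensor products and duals.

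\begin{corollary}\label{Hodge}
Let $\mathsf T$ be a tensor subcategory such that $\chi(M)\in K_0(\mathsf T)$ for all moduli spaces $M$ of chains on $C$ that generate $\cA$. Then $\mathsf T$ contains the cohomology of every smooth projective variety defined over $\bQ$.

In particular, on every curve of genus $\geq2$ there is a projective moduli space of stable chains whose class cannot be expressed in terms of $\bL$ and the symmetric powers of the curve, not even in the dimensional completion.
\end{corollary}
\begin{proof}
The ring $K_0(\mathrm{HS})$ is a domain, because Mumford--Tate groups are connected and reductive. It is the direct sum of $K_0(\mathsf T)$ and the span $K'$ of the simple objects outside $\mathsf T$. Moreover $K'$ is a $K_0(\mathsf T)$-module: if $H$ is simple and $T\otimes H$ contains $T'\neq0$ with $T,T'\in\mathsf T$, then $H$ is a summand of $T^\vee\otimes T'$. Consequently, if $0\neq\lambda\in K_0(\mathsf T)$ and $\lambda z\in K_0(\mathsf T)$, then $z\in K_0(\mathsf T)$.

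The category $\mathsf T$ contains the cohomology of $\Pic$, and hence that of $C$. Clear denominators in Theorem \ref{universal} and apply $\chi$. The preceding remark gives $\chi(U)\chi(X)\in K_0(\mathsf T)$. Taking a point for $X$ shows that $0\neq\chi(U)\in K_0(\mathsf T)$, and therefore $\chi(X)\in K_0(\mathsf T)$ for all $X$ defined over $\bQ$. If $X$ is smooth and projective, its cohomology groups have distinct weights, so each of them lies in $\mathsf T$.

For the last claim it remains to see that the tensor subcategory generated by $H^1(C)$ does not contain $H^1(E)$ for all elliptic curves $E$ over $\bQ$. The curves with $j$-invariant $1/p$, for $p$ prime, are pairwise non-isogenous and have no complex multiplication. The Mumford--Tate group of a product of $n$ of them contains $\mathrm{SL}_2^n$. For large $n$ it is therefore not a quotient of the Mumford--Tate group of $H^1(C)$.
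\end{proof}

\end{document}
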